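\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\title[Forced drift-diffusion and MG equations]{Short proofs of smoothness and of the existence of attractors for forced drift-diffusion and magneto-geostrophic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Friedlander and Suen on global smooth solutions of forced active scalar equations with drift in $L^\infty_tBMO^{-1}_x$, and on the attractors of the magneto-geostrophic equations. Smoothness follows from one estimate for the adjoint equation and one inequality for a logarithm, with no De Giorgi or Moser iteration. For the magneto-geostrophic equations, an anisotropic energy gives bounds uniform in time and viscosity, and the attractor is obtained from the Arzel\`a--Ascoli theorem. We also prove their vanishing viscosity theorem whenever the limit problem has a unique solution, and show by an example that this proviso is needed.
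\end{abstract}

\maketitle

\section{Introduction}

Moffatt and Loper \cite{ML94} described turbulence in the liquid core of the Earth by a quasi-static reduction of the rotating MHD system. In their model the temperature $\theta$ determines the velocity $u$ and the magnetic perturbation $b$ through
\[
e_3\times u=-\nabla P+\partial_2b+\theta e_3+\nu\Delta u,\qquad \partial_2u+\Delta b=0,\qquad \dv u=\dv b=0 .
\]
On $\T^3$ these relations give $u=M^\nu\theta$, where $M^\nu$ is the Fourier multiplier written out in Section~\ref{s:MG}. What remains is the magneto-geostrophic equation MG$^\nu$,
\begin{equation}\label{eq}
\partial_t\theta+u\cdot\nabla\theta=\kappa\Delta\theta+S,\qquad u=M^\nu\theta,\qquad \theta(0)=\theta_0 .
\end{equation}
Here $\kappa>0$, and $S=S(x)$ is smooth. The operator $M^\nu$ gains two derivatives if $\nu>0$, but $M^0$ loses one.

Friedlander and Vicol studied the unforced equation with $\nu=0$. They proved H\"older continuity by De Giorgi's method \cite{FV11}, and higher regularity by a bootstrap in Chemin--Lerner spaces \cite{FV12}. The underlying linear H\"older estimate was also obtained by Moser's method in \cite{SSSZ} and by Nash's method in \cite{QX}. Friedlander and Suen \cite{FS} extended \cite{FV11,FV12} to the forced problem and considered the limit $\nu\to0$. They constructed attractors through the theory of evolutionary systems, following Cheskidov and Dai \cite{CD}. Their later papers \cite{FS21,FS26} study attractors for more regular velocities.

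As in \cite{FS}, we consider \eqref{eq} on $\T^d=(\R/2\pi\mathbb Z)^d$, $d\ge2$, with $M^\nu_j=\partial_iT^\nu_{ij}$ (summed over $i$). The $T^\nu_{ij}$ are Fourier multipliers such that
\begin{enumerate}
\item[(A1)] $\partial_i\partial_jT^\nu_{ij}=0$;
\item[(A2)] $T^\nu_{ij}:L^\infty\to BMO$ is bounded for each $\nu\ge0$;
\item[(A3)] $|\widehat T^\nu_{ij}(k)|\le C_*$ for all $k$ and all $\nu\in[0,1]$;
\item[(A4)] $T^\nu_{ij}g\to T^0_{ij}g$ in $L^2$ as $\nu\to0$, for every $g\in L^2$.
\end{enumerate}
A \emph{weak solution} is a distributional solution lying in $C_w([0,T];L^2)\cap L^2(0,T;H^1)$ for every $T$. A \emph{classical solution} is a solution in $C([0,\infty);L^2)\cap C^\infty((0,\infty)\times\T^d)$. For the MG equations, $S$ and $\theta_0$ are taken to have mean zero.

\begin{theorem}[Smooth solutions]\label{T1}
Assume (A1)--(A4). For every $\nu\ge0$ and $\theta_0\in L^2$, problem \eqref{eq} has a classical solution. In fact every weak solution is classical.
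\end{theorem}

\begin{theorem}[Vanishing viscosity]\label{T2}
Assume (A1)--(A4), or let $M^\nu$ be the MG operator. Let $\theta^\nu$, $\nu>0$, be classical solutions with the same datum $\theta_0\in L^2$. Every sequence $\nu\to0$ has a subsequence along which
\begin{equation}\label{conv}
\sup_{\tau\le t\le T}\|\theta^\nu(t)-\theta(t)\|_{H^s}\to0\qquad\text{for all }s\ge0,\ 0<\tau<T,
\end{equation}
where $\theta$ is a classical solution for $\nu=0$ with datum $\theta_0$. If there is only one such solution, the whole family converges. This is the case if some such solution satisfies $\int_0^1\|\nabla\theta\|_{L^\infty}^2\,dt<\infty$, for instance if it is smooth up to $t=0$.
\end{theorem}

Following \cite{FS}, a \emph{vanishing viscosity solution} of MG$^0$ on a compact interval is a weak solution that is the limit, in $C_w L^2$, of classical solutions of MG$^{\nu_n}$ with $\nu_n\downarrow0$. On an unbounded interval this is required on each compact subinterval. A solution defined for all $t\in\R$ is called \emph{complete}.

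\begin{theorem}[Global attractors]\label{T3}
For $\nu\in[0,1]$ let $\mathcal K^\nu$ be the set of smooth complete solutions of MG$^\nu$ that have mean zero and are bounded in $L^2$. Put $\A^\nu=\{\psi(0):\psi\in\mathcal K^\nu\}$, and let $s\ge0$.
\begin{enumerate}
\item[(a)] Vanishing viscosity solutions exist for every datum and are classical. The set $\mathcal K^0$ consists exactly of the bounded complete vanishing viscosity solutions.
\item[(b)] $\A^\nu$ is nonempty, invariant and compact in $H^s$. It is the global attractor, that is, the smallest closed set attracting all bounded sets of $L^2$ data.
\item[(c)] Given $R,\eps,T>0$, there is $t_0$ with the following property. For every classical solution with $\|\theta(0)\|_{L^2}\le R$ and every $t_1>t_0$, some $\psi\in\mathcal K^\nu$ satisfies $\|\theta(t)-\psi(t)\|_{H^s}<\eps$ on $[t_1,t_1+T]$.
\item[(d)] $\sup_{\phi\in\A^\nu}\inf_{\psi\in\A^0}\|\phi-\psi\|_{H^s}\to0$ as $\nu\to0$.
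\end{enumerate}
\end{theorem}

Theorem~\ref{T1} contains \cite[Theorem 1.1]{FS}, and the case $s=0$ of Theorem~\ref{T3} contains \cite[Theorem 1.3]{FS}. Theorem~\ref{T2} differs from \cite[Theorem 1.2]{FS}, which asserts convergence to any classical solution of the limit problem. That assertion forces uniqueness, so Theorem~\ref{T2} proves it in every case in which it is true. It is not always true for $L^2$ data, as Proposition~\ref{counter} shows. The Gr\"onwall argument in \cite{FS} starts at $t=0$ and tacitly uses $\nabla\theta\in L^2(0,1;L^\infty)$. We do not decide whether MG$^0$ itself has unique solutions for all $L^2$ data.

The proofs rest on three estimates.
\begin{itemize}
\item A maximum principle that does not depend on the drift (Lemma~\ref{max}). Applied to $t^d\theta$ it gives boundedness, and applied to a logarithm it gives H\"older continuity.
\item An $L^2$ inequality for Fourier tails (Lemma~\ref{tail}), which leads from $C^\alpha$ to $C^\infty$ for any $\alpha>0$.
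\item For MG, an $H^1$ energy with extra weight on $\partial_2\theta$ and $\partial_3\theta$ (Proposition~\ref{unif}). It needs no H\"older estimate, and we neither use nor verify (A2) for MG$^0$.
\end{itemize}

Several ingredients are borrowed. Bounds independent of a divergence-free drift, and the Riccati inequality for the mean of a logarithm, go back to Nash \cite{N58}; see also \cite{FaSt}. The weighted Poincar\'e inequality is Moser's \cite{Mo64}, and bounding a logarithm by a local maximum principle is a device of Moser and Kruzhkov \cite{Kr64}. Gradient bounds for an adjoint density are used in \cite{CG}, among other places. Absorbing the $BMO$ coefficient by interpolation with $L^\infty$ is taken from \cite{FV11}. Lemma~\ref{weak} is a form of the known uniqueness theorem for $L^2$ drifts (see \cite{BCC}), and Lemma~\ref{tail} is an energy flux estimate in the spirit of \cite{CCFS}. The anisotropy of $M^0$ is discussed in \cite{FV11,FRV}; our use of it recalls the work of Cao and Titi on the primitive equations \cite{CT}. Section~\ref{s:att} is the usual construction of attractors from trajectories \cite{CV02}.

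Section~\ref{s:pre} collects estimates valid for every divergence-free drift. Theorem~\ref{T1} is proved in Section~\ref{s:ex}, and Theorem~\ref{T2} in Section~\ref{s:conv}. Section~\ref{s:MG} treats the MG equations, and Section~\ref{s:att} proves Theorem~\ref{T3}.

\section{Preliminaries and notation}\label{s:pre}

Replacing $\theta$ by $\kappa^{-1}\theta(t/\kappa,x)$ and $S$ by $\kappa^{-2}S$, we assume $\kappa=1$. We write $\|\cdot\|_p$ for the $L^p$ norm in $x$, and
\[
L=\partial_t+u\cdot\nabla-\Delta ,\qquad \dv u=0 .
\]
Let $P_n$ be the Fourier projection onto $\max_i|k_i|\le2^n$, and let $R_n=I-P_n$. Besides the Sobolev and Poincar\'e inequalities and linear parabolic theory with smooth coefficients, we use the following textbook facts, in which $1<p<\infty$.
\begin{itemize}
\item For every ball $B$, $\|f-f_B\|_{L^p(B)}\le C|B|^{1/p}\|f\|_{BMO}$, where $f_B$ is the mean on $B$ (John--Nirenberg). The operators $\Delta^{-1}\partial_i\partial_j$ are bounded on periodic $BMO$.
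\item The $P_n$ are uniformly bounded on $L^p$ (M.~Riesz). If $f=P_nf$, then $\|\nabla f\|_p\le C2^n\|f\|_p$ and $\|f\|_\infty\le C2^{nd/p}\|f\|_p$ (Bernstein).
\end{itemize}

For smooth $u$, let $\rho$ solve the adjoint equation $\partial_t\rho+u\cdot\nabla\rho+\Delta\rho=0$ backward from a smooth $\rho(t_1)$. This evolution preserves positivity and mass, does not increase $\|\rho\|_\infty$, and satisfies
\begin{equation}\label{dual}
\int z(t_1)\rho(t_1)\,dx=\int z(0)\rho(0)\,dx+\int_0^{t_1}\!\!\int\rho\,Lz\,dx\,dt .
\end{equation}

\begin{lemma}\label{max}
Let $u$ and $z$ be smooth on $[0,T]\times\T^d$, where $T\le1$. If $z(0)=0$ and $Lz\le f+\dv F$, then
\[
\sup z\le C\sup_t\big(\|f\|_{2d}+\|F\|_{2d}\big),
\]
with $C$ depending only on $d$.
\end{lemma}

\begin{proof}
Let $t_1\le T$, let $\rho(t_1)$ be any smooth positive function of mass one, and let $p$ be conjugate to $2d$. By \eqref{dual} it suffices to bound $\int_0^{t_1}(\|\rho\|_p+\|\nabla\rho\|_p)\,dt$. Interpolation between $L^1$ and $L^{dp/(d-p)}$ and the Sobolev--Poincar\'e inequality give
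\[
c\le\|\rho\|_p^3\le\|\rho\|_1^2\,\|\rho\|_{dp/(d-p)}\le C(1+\|\nabla\rho\|_p).
\]
The drift drops out of $\frac d{dt}\int\rho^p$. Hence, by H\"older's inequality,
\[
-\frac d{dt}\frac1{\|\rho\|_p}=\frac{p-1}{\|\rho\|_p^{p+1}}\int\rho^{p-2}|\nabla\rho|^2\ge(p-1)\frac{\|\nabla\rho\|_p^2}{\|\rho\|_p^3}\ge c\,(\|\nabla\rho\|_p-1).
\]
Since $0<\|\rho\|_p^{-1}\le C$, integration gives $\int_0^{t_1}\|\nabla\rho\|_p\,dt\le C$. The first display then bounds $\int_0^{t_1}\|\rho\|_p\,dt$.
\end{proof}

\begin{lemma}\label{weak}
Let $u\in L^2((0,T)\times\T^d)$, and let $\theta$ be a weak solution of $L\theta=S$. Take smooth divergence-free $u_n\to u$ in $L^2_{t,x}$, and let $\theta_n$ solve the equation with drift $u_n$ and smooth data $\theta_n(0)\to\theta(0)$ in $L^2$. Then $\theta_n(t)\to\theta(t)$ in $L^1$ for every $t$. Moreover $\theta(t)\to\theta(0)$ in $L^2$ as $t\to0$, and
\begin{equation}\label{Linf}
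\|\theta(t)\|_\infty\le C\sigma^{-d}\big(\|\theta(t-\sigma)\|_2+\|S\|_\infty\big),\qquad0<\sigma\le\min(t,1).
\end{equation}
\end{lemma}

\begin{proof}
If $L_n$ is the operator with drift $u_n$, then $L_n(\theta-\theta_n)=(u_n-u)\cdot\nabla\theta\to0$ in $L^1_{t,x}$. So \eqref{dual} with $|\rho|\le1$ gives the convergence in $L^1$. The energy estimate $\|\theta_n(t)\|_2\le\|\theta_n(0)\|_2+t\|S\|_2$ passes to $\theta$ by Fatou's lemma. Together with weak continuity it gives strong continuity at $t=0$.

For \eqref{Linf} we may shift time so that $t=\sigma$. Apply Lemma~\ref{max} on $[0,\sigma]$ to $z=\pm t^d\theta_n$, for which $L_nz=\pm(d\,t^{d-1}\theta_n+t^dS)$. With $Z=\sup|z|$ we have $\|t^{d-1}\theta_n\|_{2d}\le Z^{1-1/d}\|\theta_n\|_2^{1/d}$. Therefore
\[
Z\le CZ^{1-1/d}\sup_t\|\theta_n\|_2^{1/d}+C\|S\|_\infty .
\]
Use Young's inequality and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{comp}
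Let $M_n$ be divergence-free multipliers with $|\widehat M_n(k)|\le C|k|$ and $\widehat M_n(k)\to\widehat M(k)$ for each $k$. Let $\theta_n$ be classical solutions of \eqref{eq} for $M_n$, with data bounded in $L^2$. Then a subsequence converges, in $C_w([0,T];L^2)$ and in $L^2((0,T)\times\T^d)$ for all $T$, to a weak solution for $M$. Also, a weak solution for $M$ exists for every $\theta_0\in L^2$.
\end{lemma}

\begin{proof}
The energy identity bounds $\theta_n$ in $L^\infty_tL^2\cap L^2_tH^1$. Thus $\theta_nM_n\theta_n$ is bounded in $L^2_tL^1$, and each Fourier coefficient of $\theta_n$ is equicontinuous in time. Along a subsequence all coefficients converge locally uniformly. With the energy bounds, this gives both modes of convergence. Since $M_n\theta_n\rightharpoonup M\theta$ in $L^2_{t,x}$, the product passes to the limit. The same argument applies to the Galerkin approximations $\partial_t\theta+P_n(M\theta\cdot\nabla\theta)=\Delta\theta+P_nS$, $\theta(0)=P_n\theta_0$.
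\end{proof}

\section{Existence of smooth solutions}\label{s:ex}

\subsection*{The linear problem}

Suppose that $u_j=\partial_iV_{ij}$, where
\begin{equation}\label{V}
V_{ij}=-V_{ji},\qquad\sup_t\|V(t)\|_{BMO}\le K .
\end{equation}
Let $Q_r=[-2r^2,0]\times B_r$.

\begin{lemma}\label{osc}
There is $\eps=\eps(d,K)\in(0,\frac12)$ with the following property. If $V$ and $v$ are smooth, \eqref{V} holds, and $0\le v\le1$ and $|Lv|\le\eps$ in $Q_1$, then $\osc_{Q_{1/2}}v\le1-\eps$.
\end{lemma}

\begin{proof}
Constants depend only on $d$ and $K$. Subtracting from $V(t)$ its mean on $B_1$, we have $\|V(t)\|_{L^{4d}(B_1)}\le C$. Multiplying $V$ by a cutoff equal to $1$ on $B_1$, we may regard $u$ as a smooth divergence-free field on $\T^d$. Neither step changes $u$ in $B_1$.

Let $\zeta=\eta^2$, where $\eta\in C_c^\infty(B_1)$ is radial, nonincreasing and equal to $1$ on $B_{1/2}$. Put $\mu(t)=\int_{\{v(t)\ge1/2\}}\zeta\,dx$. Replacing $v$ by $1-v$ if necessary, we have $\int_{-2}^{-1}\mu\,dt\ge\frac12\int\zeta$. Define
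\[
w=\log\frac{1+\eps}{v+\eps},\qquad\Lambda=\log\frac{1+\eps}\eps\ge1 .
\]
Then $0\le w\le\Lambda$ and $Lw\le1-|\nabla w|^2$, and $w\le1$ wherever $v\ge\frac12$.

Let $G_i=V_{ij}\partial_j\zeta-\partial_i\zeta$. Since $V$ is skew, $\dv G=u\cdot\nabla\zeta-\Delta\zeta$, and so
\[
L(\zeta w)=\zeta Lw+\dv(wG)-(G+2\nabla\zeta)\cdot\nabla w .
\]
As $|G|+|\nabla\zeta|\le C\eta(1+|V|)$, Young's inequality gives
\begin{equation}\label{key}
L(\zeta w)+\tfrac12\zeta|\nabla w|^2\le f+\dv(wG),\qquad f=C(1+|V|^2)\mathbf 1_{B_1},
\end{equation}
and $\|f\|_{2d}\le C$. We use \eqref{key} twice.

\medskip\noindent\textbf{Step 1: the mean of $w$.} Let $m(t)=\int\zeta w\big/\int\zeta$. The sets $\{\zeta>s\}$ are balls, and $\zeta(x)\zeta(y)\le\int_0^1\mathbf 1_{\zeta(x)>s}\mathbf 1_{\zeta(y)>s}\,ds$. Poincar\'e's inequality on these balls therefore yields
\[
\mu\,(m-1)_+^2\le\int\zeta(w-m)^2=C\iint\zeta(x)\zeta(y)|w(x)-w(y)|^2\le C\int\zeta|\nabla w|^2 .
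\]
Integrating \eqref{key} in $x$, we get $m'\le C_1-c\mu(m-1)_+^2$. Thus $h=m-1-C_1(t+2)$ is nonincreasing and $h'\le-c\mu h_+^2$. Either $h(-1)\le0$, or $1/h(-1)\ge c\int_{-2}^{-1}\mu$. In both cases $m\le C$ on $[-1,0]$.

\medskip\noindent\textbf{Step 2: the supremum of $w$.} On $[-1,0]$ the function $z=(1+t)\zeta w$ satisfies $Lz\le\zeta w+f+\dv((1+t)wG)$. By H\"older's inequality and Step 1,
\[
\|\zeta w\|_{2d}+\|wG\|_{2d}\le C\|\eta w\|_{4d}\le C\Big(\Lambda^{4d-1}\int\zeta w\Big)^{1/(4d)}\le C\Lambda^{1-1/(4d)} .
\]
Lemma~\ref{max} gives $w\le C\Lambda^{1-1/(4d)}$ in $Q_{1/2}$. Fix $\eps$ so small that this bound is at most $\Lambda-\log2$. Then $v\ge\eps$ in $Q_{1/2}$.
\end{proof}

\begin{proposition}\label{holder}
Let $u\in L^2((0,T)\times\T^d)$ satisfy \eqref{V}, and let $\theta$ be a weak solution of $L\theta=S$. There is $\alpha\in(0,1)$ such that $\sup_{[\tau,T]}\|\theta(t)\|_{C^\alpha}<\infty$ for every $\tau>0$.
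\end{proposition}

\begin{proof}
Extend $V$ by zero in time and mollify it in $(t,x)$. This preserves \eqref{V}. By Lemma~\ref{weak} it is then enough to prove a uniform bound when $V$ and $\theta$ are smooth.

Fix $t_0\in[\tau,T]$ and $x_0$. For $r\le r_0=\min(1,\sqrt\tau/2)$, let $\omega(r)$ be the oscillation of $\theta$ on $(t_0,x_0)+Q_r$. By \eqref{Linf}, $\omega(r_0)\le C$. Condition \eqref{V} is invariant under parabolic scaling. So Lemma~\ref{osc} applies to $\theta(t_0+r^2t,x_0+rx)$, after we subtract its infimum on $Q_1$ and divide by $\omega(r)+r^2\|S\|_\infty/\eps$. It gives
\[
\omega(r/2)\le(1-\eps)\,\omega(r)+r^2\|S\|_\infty/\eps .
\]
Hence $\omega(r)\le Cr^\alpha$, where $2^{-\alpha}=1-\eps/2$.
\end{proof}

\subsection*{The nonlinear problem}

The next lemma uses only (A1) and the bound $C_*$ on the symbols.

\begin{lemma}\label{tail}
Let $\theta$ be a weak solution of \eqref{eq}, let $0<2\tau<T$, and put $t_n=\tau(2-2^{-n})$. Define
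\[
a_n=\sup_{[t_n,T]}\|R_n\theta\|_2,\qquad b_n=1+\sup_{[t_{n-1},T]}\big(\|\nabla P_n\theta\|_\infty+\|P_{n-1}u\|_\infty\big).
\]
Then, with $C=C(d,C_*,\tau)$,
\begin{equation}\label{rec}
a_n\le C2^{-n}b_n\,a_{n-1}+C\|R_nS\|_2\qquad(n\ge1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Linf}, $\theta$ is bounded on $[\tau,T]$. So $\partial_t\theta\in L^2_tH^{-1}$ there, and we may test the equation with $g=R_n\theta$. Since $g^2\in H^1$, we have $\int gu\cdot\nabla g=0$. The product $P_{n-1}u\cdot\nabla P_{n-1}\theta$ is orthogonal to $g$. After one integration by parts, what is left of the nonlinear term is
\[
\int g\,R_{n-1}u\cdot\nabla P_n\theta-\int(P_n-P_{n-1})\theta\;P_{n-1}u\cdot\nabla g .
\]
For $t\ge t_{n-1}$ we have
\[
\|R_{n-1}u\|_2\le C(2^na_{n-1}+\|\nabla g\|_2),\qquad\|g\|_2\le\min(a_{n-1},2^{-n}\|\nabla g\|_2).
\]
Both integrals are therefore bounded by $Cb_na_{n-1}\|\nabla g\|_2$. By Young's inequality,
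\[
\frac d{dt}\|g\|_2^2+4^n\|g\|_2^2\le Cb_n^2a_{n-1}^2+C\|R_nS\|_2^2 .
\]
Integrate from $t_{n-1}$ to $t\ge t_n$, and note that $e^{-4^n(t_n-t_{n-1})}=e^{-\tau2^n}\le C4^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Fix $\nu$. The symbols are bounded; for $\nu>1$ this follows by testing (A2) on single modes. A weak solution exists by Lemma~\ref{comp}. Let $\theta$ be any weak solution. By Lemma~\ref{weak} it is strongly continuous at $t=0$ and bounded on each $[\tau,T]$. The skew matrix
\[
V_{ij}=\Delta^{-1}(\partial_iu_j-\partial_ju_i)=\Delta^{-1}\partial_i\partial_lT_{lj}\theta-\Delta^{-1}\partial_j\partial_lT_{li}\theta
\]
satisfies $\partial_iV_{ij}=u_j$. By (A2) it satisfies \eqref{V} on each $[\tau,T]$. Since $\tau$ is arbitrary, Proposition~\ref{holder} shows that on each $[\tau,T]$ the function $\theta(t)$ is bounded in some $C^\alpha$.

Mollifying at scale $2^{-n}$, write $\theta=g+h$ with $\|\nabla g\|_\infty+2^n\|h\|_\infty\le C2^{n(1-\alpha)}$. Let $p=2d/\alpha$, and let $A$ be the identity or one of the $T_{ij}$. By (A2), $A$ maps $L^\infty$ to $L^p$. The inequalities of Bernstein and M.~Riesz give
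\[
\|\nabla P_nA\theta\|_\infty\le C2^{nd/p}\big(\|A\nabla g\|_p+2^n\|Ah\|_p\big)\le C2^{n(1-\alpha/2)} .
\]
Hence $2^{-n}b_n\to0$. For any $m$ and all large $n$, \eqref{rec} now yields
\[
2^{mn}a_n\le\tfrac12\,2^{m(n-1)}a_{n-1}+C_m .
\]
So $a_n=O(2^{-mn})$ for every $m$, and $\theta$ is bounded in every Sobolev space on $[2\tau,T]$. The equation then bounds the time derivatives.
\end{proof}

\section{Convergence of solutions as $\nu\to0$}\label{s:conv}

\subsection{Proof of Theorem~\ref{T2}}

Let $\theta^\nu$ and $\theta$ be classical solutions with parameters $\nu$ and $0$. Their difference $g=\theta^\nu-\theta$ satisfies
\[
\partial_tg+u^\nu\cdot\nabla g-\Delta g=-\big(M^\nu g+(M^\nu-M^0)\theta\big)\cdot\nabla\theta .
\]
Since $\|M^\nu g\|_2\le C\|\nabla g\|_2$, we obtain
\begin{equation}\label{stab}
\frac d{dt}\|g\|_2^2\le C\|\nabla\theta\|_\infty^2\|g\|_2^2+\|(M^\nu-M^0)\theta\|_2^2 .
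\end{equation}
For $\nu=0$, Gr\"onwall's inequality gives the uniqueness criterion in the theorem. This uses only (A1) and (A3).

It remains to prove subsequential convergence. The MG case is part of Corollary~\ref{MGcomp}, so assume (A1)--(A4). By Lemma~\ref{comp} and Theorem~\ref{T1}, a subsequence converges to a classical solution $\theta$ with datum $\theta_0$, and we may assume $\theta^\nu(t)\to\theta(t)$ in $L^2$ for almost every $t$. Start \eqref{stab} at such a time in $(0,\tau)$. Its last term tends to zero in $L^1_t$ by (A3), (A4) and dominated convergence. Hence $\theta^\nu\to\theta$ in $C([\tau,T];L^2)$.

Because (A2) is not assumed uniform in $\nu$, we take the higher norms from Lemma~\ref{tail}. Fix $m>1+d/2$, and let $a_n,b_n$ refer to $\theta^\nu$. Choose $K\ge1$ so that, on $[\tau,T]$ and for all $n$,
\[
\|\theta\|_2\le\tfrac12K,\qquad\|R_n\theta\|_2+C\|R_nS\|_2\le\tfrac12K2^{-mn},
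\]
with $C$ as in \eqref{rec}. For small $\nu$ we have $\|\theta^\nu\|_2\le K$ on $[\tau,T]$, and we claim that $a_n\le K2^{-mn}$ for all $n$. If this holds for all smaller indices, then summing the Fourier series gives
\[
b_n\le1+C\Big(K+\sum_{l<n}2^{l(1+d/2)}a_l\Big)\le CK .
\]
So \eqref{rec} gives $a_n\le(CK2^{m-n}+\frac12)K2^{-mn}$. This closes the induction for $n\ge n_0$, with $n_0$ independent of $\nu$. The finitely many cases $n<n_0$ hold for small $\nu$ by the convergence in $L^2$. Thus $\theta^\nu$ is bounded in $H^{m-1}$ on $[2\tau,T]$, and interpolation gives \eqref{conv}. \qed

\subsection{Failure of uniqueness for $L^2$ data}

This subsection is not used elsewhere. The mechanism, an unstable self-similar solution, is that of Jia and \v Sver\'ak \cite{JS}; see also \cite{ABC}. Here the linearized operator is a Schr\"odinger operator, so instability is easy to verify.

\begin{proposition}\label{counter}
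For $d=4$ and $S=0$ there are $T_{ij}$, independent of $\nu$ and satisfying (A1)--(A4), and a datum $\theta_0\in L^2$ with two distinct classical solutions.
\end{proposition}

Taking one of these solutions for every $\nu>0$ and the other for $\nu=0$ contradicts \cite[Theorem 1.2]{FS}.

\begin{proof}
Write points as $(x,y)\in\T^3\times\T$, and let $\Pi$ project onto the modes $k_4=\pm1$. Put $T_{41}=-T_{14}=\partial_y^{-1}\Pi$, and let the other entries vanish. This operator is convolution in $y$ with $\pi^{-1}\sin y$, so (A1)--(A4) hold, and
\[
M\theta=(\Pi\theta,\,0,\,0,\,-\partial_1\partial_y^{-1}\Pi\theta).
\]

On $\R^3$ let $W=-c_0\,\partial_1e^{\Delta}|x|^{-1}$, with $c_0>0$ chosen so that $\max W=1$. For $a>0$, the operator $\Delta+\frac12\xi\cdot\nabla+aW$ is conjugate, by the factor $e^{|\xi|^2/8}$, to $\Delta-\frac{|\xi|^2}{16}-\frac34+aW$. It therefore has a top eigenvalue $\lambda$ with a Schwartz eigenfunction $\Phi$. A fixed test function supported in $\{W>\frac23\}$ shows that $\lambda\ge\frac23a-C$. Fix $a$ so large that $\lambda>\max(a/2,1)$.

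Let $\chi\in C_c^\infty(B_3)$ equal $1$ on $B_2$, and let $\theta_0=ac_0\chi(x)/|x|\in L^2$. The heat flow $\bar\theta=e^{t\Delta}\theta_0$ does not depend on $y$, so $M\bar\theta=0$ and $\bar\theta$ is a classical solution. For $t\le1$, the function $U=-\partial_1\bar\theta$ equals $at^{-1}W(x/\sqrt t)+O(e^{-c/t})$ on $B_1$ and is bounded elsewhere. In particular $U\le a/t+C$. Put
\[
\phi=e^{-t}t^\lambda\chi(3x)\Phi(x/\sqrt t)\cos y,\qquad\Theta=\bar\theta+\phi .
\]
The eigenvalue equation gives $\partial_t\phi-\Delta\phi-U\phi=O(t^N)$ for every $N$. Also $M\phi\cdot\nabla\bar\theta=-U\phi$ and $|M\phi|+|\nabla\phi|\le Ct^{\lambda-1/2}$. So $\Theta$ solves \eqref{eq} up to an error $r=O(t^{2\lambda-1})$.

For $0<s<1$, let $\theta^s$ be a classical solution starting from $\Theta(s)$ at time $s$, and let $g=\theta^s-\Theta$. Then
\[
\frac12\frac d{dt}\|g\|_2^2+\|\nabla g\|_2^2=\int U(\Pi g)^2-\int(Mg\cdot\nabla\phi+r)\,g .
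\]
It follows that $\frac d{dt}\|g\|_2\le(a/t+C)\|g\|_2+Ct^{2\lambda-1}$ on $[s,1]$. Since $2\lambda>a$, this gives $\|g(t)\|_2\le Ct^{2\lambda}$ uniformly in $s$. Apply Lemma~\ref{comp} to $\theta^s(s+\cdot)$ as $s\to0$. By Theorem~\ref{T1}, the limit is a classical solution $\theta$ with datum $\theta_0$, and $\|\theta(t)-\bar\theta(t)-\phi(t)\|_2\le Ct^{2\lambda}$. But $\|\phi(t)\|_2\ge ct^{\lambda+3/4}$ for small $t$, and $\lambda>1$. Hence $\theta\ne\bar\theta$.
\end{proof}

\section{The MG equations}\label{s:MG}

\subsection{The symbol}

Put $\gamma=k_2^2+\nu|k|^4$ and $D=|k|^2k_3^2+\gamma^2$. For $k_3\ne0$ the MG symbol is
\[
\widehat M^\nu(k)=D^{-1}\big(k_2k_3|k|^2-k_1k_3\gamma,\ \ -k_1k_3|k|^2-k_2k_3\gamma,\ \ (k_1^2+k_2^2)\gamma\big).
\]
In \cite{FS} the plane $k_3=0$ is avoided by restricting to functions with zero mean in $x_3$. We set $\widehat M^\nu=0$ on that plane. This leaves the equation unchanged for such functions, and we need only zero mean on $\T^3$. We use the norms $\|f\|_{H^s}=\|(-\Delta)^{s/2}f\|_2$.

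Direct computation gives $k\cdot\widehat M^\nu=0$ and $|\widehat M^\nu|^2=(k_1^2+k_2^2)|k|^2/D$. Hence
\begin{equation}\label{symb}
|\widehat M^\nu(k)|\le\min\Big(\frac{|k|}{|k_3|},\ \frac{|k|^2}{k_2^2},\ \frac1{\nu|k|^2}\Big).
\end{equation}
The operators $T^\nu_{ij}=\Delta^{-1}\partial_iM^\nu_j$ therefore satisfy (A1), (A3) and, by continuity of the symbol in $\nu$, (A4). For $\nu>0$ their symbols are square summable, so they map $L^2$ to $L^\infty$. In this easy case (A2) holds, and the proof of Theorem~\ref{T1} provides classical solutions.

The geometric mean of the first two bounds in \eqref{symb} gives $|k_2||\widehat M^\nu|\le|k|^{3/2}$. Since also $\partial_1u_1=-\partial_2u_2-\partial_3u_3$, we have for all $\nu\ge0$
\begin{equation}\label{gain}
\|\partial_2u\|_2+\|\partial_3u\|_2+\|\partial_1u_1\|_2\le4\|\theta\|_{H^{3/2}} .
\end{equation}
Thus only two entries of $\nabla u$, namely $\partial_1u_2$ and $\partial_1u_3$, cost two full derivatives of $\theta$.

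We also need the product estimate
\begin{equation}\label{prod}
\|M^\nu f\cdot\nabla g\|_2\le C\|f\|_{H^{3/2}}\|g\|_{H^{3/2}} .
\end{equation}
To prove it, use $H^{1/2}(\T^2)\subset L^4(\T^2)$ in the variables $(x_1,x_2)$. This bounds $\nabla g$ in $L^2_{x_3}L^4_{x_1,x_2}$ by $C\|g\|_{H^{3/2}}$. By the first bound in \eqref{symb}, it also bounds $\partial_3M^\nu f$ in the same space by $C\|f\|_{H^{3/2}}$. As $M^\nu f$ has zero mean in $x_3$, it is then bounded in $L^\infty_{x_3}L^4_{x_1,x_2}$. H\"older's inequality gives \eqref{prod}.

\subsection{Uniform bounds}

\begin{proposition}\label{unif}
Let $\theta$ be a classical solution of MG$^\nu$, $\nu\in[0,1]$, with $\|\theta(0)\|_2\le R$. For every integer $m\ge1$ and every $\tau>0$,
\[
\sup_{t\ge\tau}\Big(\|\theta(t)\|_{H^m}^2+\int_t^{t+1}\|\theta\|_{H^{m+1}}^2\Big)\le C(m,\tau,R,S).
\]
\end{proposition}

\begin{proof}
The energy identity and Poincar\'e's inequality give
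\begin{equation}\label{diss}
\|\theta(t)\|_2^2\le e^{-t}\|\theta(0)\|_2^2+\|S\|_2^2 .
\end{equation}
By \eqref{Linf}, $\|\theta(t)\|_\infty\le K=K(\tau,R,S)$ for $t\ge\tau$. As $\tau$ is arbitrary, we may enlarge it at each step below.

\medskip\noindent\textbf{Step 1: $m=1$.} Put $X=\|\Delta\theta\|_2$ and $Y^2=\|\partial_2^2\theta\|_2^2+\|\partial_3^2\theta\|_2^2$. In this step there is no summation convention. For each $l$,
\[
\frac12\frac d{dt}\|\partial_l\theta\|_2^2+\|\nabla\partial_l\theta\|_2^2\le\sum_j|I_{lj}|+\|S\|_2X,\qquad I_{lj}=\int\partial_lu_j\,\partial_j\theta\,\partial_l\theta .
\]
Integration by parts gives $\|\partial_j\theta\|_4^2\le3K\|\partial_j^2\theta\|_2$, so
\[
|I_{lj}|\le3K\,\|\partial_lu_j\|_2\,\|\partial_j^2\theta\|_2^{1/2}X^{1/2} .
\]
Since $\|\partial_1u\|_2\le X$, we get $|I_{12}|+|I_{13}|\le6KX^{3/2}Y^{1/2}$. Every other $I_{lj}$ is at most $CX^{7/4}$, by \eqref{gain} and $\|\theta\|_{H^{3/2}}\le\|\theta\|_2^{1/4}X^{3/4}$.

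Choose $\beta=\beta(K)$ so that $6KX^{3/2}Y^{1/2}\le\frac14X^2+\beta Y^2$, and set
\[
E=\|\nabla\theta\|_2^2+\beta\big(\|\partial_2\theta\|_2^2+\|\partial_3\theta\|_2^2\big).
\]
The terms $I_{12}$ and $I_{13}$ do not acquire the factor $\beta$. Therefore
\[
\tfrac12E'+X^2+\beta Y^2\le\tfrac14X^2+\beta Y^2+C(X^{7/4}+X),
\]
and so $E'+X^2\le C$. As $E\le(1+\beta)\|\theta\|_2X\le CX$, we have $E'+cE^2\le C$. This bounds $E$ for $t\ge2\tau$, whatever the value of $E(\tau)$. Integrating $E'+X^2\le C$ then bounds $\int_t^{t+1}X^2$. By interpolation, also
\begin{equation}\label{L4}
\int_t^{t+1}\|\theta\|_{H^{3/2}}^4\le C .
\end{equation}

\medskip\noindent\textbf{Step 2: $m\ge2$.} Leibniz' rule, \eqref{prod} and interpolation give
\[
\|u\cdot\nabla\theta\|_{H^{m-1}}\le C\sum_{i+j=m-1}\|\theta\|_{H^{i+3/2}}\|\theta\|_{H^{j+3/2}}\le C\|\theta\|_{H^{3/2}}\|\theta\|_{H^m}^{1/2}\|\theta\|_{H^{m+1}}^{1/2} .
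\]
Consequently
\[
\frac d{dt}\|\theta\|_{H^m}^2+\|\theta\|_{H^{m+1}}^2\le C\|\theta\|_{H^{3/2}}^4\|\theta\|_{H^m}^2+C .
\]
By the case $m-1$, each interval $[t,t+\tau]$ with $t\ge\tau$ contains a time at which $\|\theta\|_{H^m}\le C$. Gr\"onwall's inequality from that time, together with \eqref{L4}, completes the induction.
\end{proof}

\begin{corollary}\label{MGcomp}
Let $\nu_n\to\nu$ in $[0,1]$, and let $\theta_n$ be classical solutions of MG$^{\nu_n}$ with data bounded in $L^2$. Then a subsequence converges to a classical solution of MG$^\nu$, in $C_w([0,T];L^2)$ and in $C([\tau,T];H^s)$ for all $s$ and $0<\tau<T$.
\end{corollary}

\begin{proof}
Lemma~\ref{comp} gives a weak solution as limit. Proposition~\ref{unif} and the equation bound all derivatives of $\theta_n$ for $t\ge\tau$. So the convergence is smooth for $t>0$, by the Arzel\`a--Ascoli theorem. The limit is strongly continuous at $t=0$ by Lemma~\ref{weak}.
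\end{proof}

\section{The global attractor}\label{s:att}

\begin{proof}[Proof of Theorem~\ref{T3}]
Corollary~\ref{MGcomp}, applied with a fixed datum, produces a vanishing viscosity solution. Conversely, the data of any sequence defining such a solution converge weakly and so are bounded. The same corollary then shows that the solution is classical. In particular, bounded complete vanishing viscosity solutions belong to $\mathcal K^0$. Now let $\psi\in\mathcal K^0$ and $t_0\in\R$. The vanishing viscosity solution starting from $\psi(t_0)$ equals $\psi$ by \eqref{stab}, because $\psi$ is smooth up to $t_0$. This proves (a).

The other parts follow from one statement.

\medskip
$(*)$ \emph{Let $\nu_n\to\nu$ and $t_n\to\infty$, and let $\theta_n$ be classical solutions of MG$^{\nu_n}$ with data bounded in $L^2$. Then a subsequence of $\theta_n(t_n+\cdot)$ converges in $H^s$, locally uniformly on $\R$, to an element of $\mathcal K^\nu$.}
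\medskip

Indeed, by Proposition~\ref{unif} all derivatives of $\theta_n(t_n+\cdot)$ are uniformly bounded on $[1-t_n,\infty)$, and the Arzel\`a--Ascoli theorem applies.

By $(*)$, $\mathcal K^\nu$ is nonempty. It is invariant under time shifts, and the argument of \eqref{stab} shows that solutions issuing from $\A^\nu$ are unique. Hence $\A^\nu$ is invariant. If (c) failed, a sequence of counterexamples with $t_1\to\infty$ would contradict $(*)$.

Next let $\nu_n\to\nu$ and $\psi_n\in\mathcal K^{\nu_n}$. Applying \eqref{diss} from the initial time $-N$ and letting $N\to\infty$ gives $\|\psi_n(t)\|_2\le\|S\|_2$ for all $t$. So $(*)$ applies to $\theta_n=\psi_n(\cdot-n)$ with $t_n=n$. It shows that a subsequence of $\psi_n(0)$ converges in $H^s$ to a point of $\A^\nu$. With $\nu_n\equiv\nu$ this is the compactness of $\A^\nu$, and with $\nu_n\to0$ it is (d).

Finally, $\A^\nu$ attracts bounded sets by (c). A closed set that attracts the bounded invariant set $\A^\nu$ must contain it. This completes the proof of (b).
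\end{proof}

\end{document}
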